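# A short proof of Verlinde positivity for Hernandez–Leclerc categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li and Park conjectured that every nonzero object of the Hernandez–Leclerc category $\mathcal C_{k-1}$ has positive image in the level $k$ Verlinde ring. They proved this for $A_1$, and for $A_n,E_6,E_7,E_8$ at level $2$, using monoidal categorification of cluster algebras and a computer calculation. We give a short uniform proof that uses neither. It works in every untwisted type and at every level. Nonnegativity holds because the modules reduce to tilting modules at a root of unity. Nonvanishing holds because the trivial module occurs in $L\otimes L^*$.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin nodes $I$, highest root $\theta$ and dual Coxeter number $h^\vee$. Let $d_i=(\alpha_i,\alpha_i)/2$, normalized so that $\min d_i=1$, and let $d=\max d_i$. In types $ADE$ all these numbers are $1$.

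Let $U$ be the quantum loop algebra of $\mathfrak g$ over $\mathbb C(q)$. All modules are finite-dimensional of type 1. For $x=(i,p)\in I\times\mathbb Z$, write $Y_x=Y_{i,q^p}$. A monomial in the $Y_x^{\pm1}$ is *dominant* if it has no negative exponent. Each dominant monomial $m$ labels an absolutely simple module $L(m)$, so enlarging the ground field changes nothing below. The modules $V_x=L(Y_x)$ are the fundamental modules. For $X\subset I\times\mathbb Z$, let $\mathcal C_X$ be the category generated by the $V_x$, $x\in X$, under tensor products, subquotients and extensions.

Fix $k\ge1$. The Verlinde ring has a basis $[\lambda]$ indexed by the dominant weights with $\langle\lambda,\theta^\vee\rangle\le k$. There is a ring homomorphism $\pi_k$ onto it from the character ring of $\mathfrak g$. It sends the Weyl character $\chi(\mu)$ to $\operatorname{sgn}(w)[\lambda]$ if $\mu=w\cdot\lambda$ for the shifted level $k$ action of the affine Weyl group, and to $0$ if there is no such pair $(w,\lambda)$. Put
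$$\phi_k(V)=\pi_k(\operatorname{ch}V).$$
An element of the Verlinde ring is *nonnegative* if all its coefficients are nonnegative. It is *positive* if it is also nonzero.

In types $ADE$, a *height function* is a map $\xi:I\to\mathbb Z$ with $|\xi(i)-\xi(j)|=1$ for adjacent $i,j$. The category $\mathcal C_{k-1}$ of [HL, LLP] is $\mathcal C_X$ for
$$X=\{(i,\xi(i)-2r): i\in I,\ 0\le r<k\}.\tag{1}$$
The definition in the other types is recalled in §6.

### Previous results

Lee, Li and Park [LLP, §4.1] conjectured that $\phi_k(V)$ is positive for every nonzero $V\in\mathcal C_{k-1}$. Their main theorem [LLP, §5] proves this, for particular height functions, in type $A_1$ with $k\ge2$ and in types $A_n,E_6,E_7,E_8$ with $k=2$.

Their proof reduces to cluster variables, using monoidal categorification [KKOP] and the cluster monomial basis in finite type. It treats type $A$ through Grassmannians. In type $E$ it applies the fermionic formula and then determines the images of $48$, $77$ and $136$ cluster variables by computer. I know of no other proof.

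They also show that all nonzero objects of $\mathcal C_{k-1}$ have positive quantum dimension, assuming a conjecture of Kirillov and Kuniba–Nakanishi–Suzuki on Kirillov–Reshetikhin modules [KNS, Conjecture 14.2]. The positivity in that conjecture was known in classical types [Le], in type $E_6$ and at some nodes of $E_7,E_8$ [Gl], and at level $1$ in types $ADE$ [Na2]. Its Verlinde ring version is due to Lee [Le].

### What is new

For $x=(i,p)$ put $x+r=(i,p+r)$. Give $I\times\mathbb Z$ the partial order generated by
$$(i,p)<(i,p+2d_i),\qquad (i,p)<\bigl(j,\,p+\min(d_i,d_j)\bigr)\quad\text{for adjacent } i,j .$$

**Theorem.** *Let $\mathfrak g$ and $k\ge1$ be arbitrary. Suppose that*
$$\text{there are no }x,y\in X\text{ with }x+2dk\le y.\tag{$*$}$$
*Then $\phi_k(V)$ is positive for every nonzero $V\in\mathcal C_X$.*

The set (1) satisfies $(*)$. Indeed, $f(i,p)=p-\xi(i)$ is weakly increasing for the order, and its values on (1) differ by at most $2k-2$. So the Theorem contains the main theorem of [LLP] and extends it to all types $ADE$, all levels and all height functions. In §6 we check $(*)$ in the remaining types.

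The proof occupies §§3–5. It uses no cluster algebras, branching formulas, case distinctions or computation. It rests on the general facts listed in §2, none of which concerns $\phi_k$ or the categories $\mathcal C_{k-1}$.

## 2. Standard facts

Let $i\mapsto i^*$ be the diagram involution induced by $-w_0$, and put
$$D(i,p)=(i^*,\,p+dh^\vee).$$
The shifts and $D$ preserve the order, and $D^2x=x+2dh^\vee$. The *height* of a monomial is defined additively by $\operatorname{ht}Y_{(i,p)}=\langle\varpi_i,2\rho^\vee\rangle\in\mathbb Z_{>0}$.

### $q$-characters

Let $\chi_q$ be the $q$-character homomorphism [FR]. For $x=(i,p)$, put $\hat x=x+2d_i$ and let $A_x$ be the usual root monomial $A_{i,q^{p+d_i}}$. It has height $2$, and its definition shows that
$$A_x=Y_x\,Y_{\hat x}\cdot(\text{a product of }Y_y^{-1}\text{ with }x<y<\hat x).\tag{2}$$
We use three results of Frenkel and Mukhin [FM1, §§4–6].

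**(Q1)** $\chi_q(V_x)-Y_x$ is a sum of nondominant monomials of the form $Y_x\prod A_y^{-1}$.

**(Q2)** For each $j\in I$, $\chi_q(V_x)$ is a linear combination of the polynomials
$$E_j(n)=n\prod_{y\in\{j\}\times\mathbb Z}(1+A_y^{-1})^{u_y},$$
where $n=\prod Y_y^{u_y}$ runs over the monomials with no negative exponent at node $j$.

**(Q3)** $V_x^*\cong V_{Dx}$, where $*$ denotes the appropriate one of the two duals. The substitution $Y_{(j,r)}\mapsto Y_{(j,-r)}^{-1}$ sends $\chi_q(V_{(i,p)})$ to $\chi_q(V_{(i^*,-p-dh^\vee)})$.

### Specialization

Put
$$N=2d(k+h^\vee),\qquad \varepsilon=e^{2\pi\sqrt{-1}/N},\qquad \mathcal O=\mathbb C[q]_{(q-\varepsilon)}.$$
Let $U_{\mathcal O}$ be Lusztig's divided power form of $U$, and let $U_\varepsilon$ be its specialization at $q=\varepsilon$. A *lattice* in a $U$-module is a $U_{\mathcal O}$-stable $\mathcal O$-lattice. Its *reduction* modulo $q-\varepsilon$ is a $U_\varepsilon$-module with the same character. Since $U_{\mathcal O}$ is a Hopf algebra, reduction commutes with tensor products and duals.

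Write $e_{i,r}$ and $h_{i,r}$ for the raising and Cartan Drinfeld generators. The algebra $U_{\mathcal O}$ contains the divided powers $e_{i,r}^{(t)}$. It also contains the coefficients of the commuting series
$$P_i^\pm(z)=\exp\Bigl(-\sum_{r>0}\frac{h_{i,\pm r}}{[r]_{q^{d_i}}}\,z^r\Bigr).$$
Their joint eigenvalues are called $\ell$-*weights*. A *highest vector* is a nonzero weight vector that is a joint eigenvector of the $P_i^\pm(z)$ and is killed by all $e_{i,r}^{(t)}$ with $t\ge1$.

The next two facts are [FM2, Theorems 2.4 and 3.2, Proposition 2.5]. That paper extends [CP] to roots of unity of arbitrary order.

**(S1)** A highest vector of a $U_\varepsilon$-module has dominant $\ell$-weight. Every simple $U_\varepsilon$-module has a highest vector and is determined by the $\ell$-weight of that vector.

**(S2)** Each $L(m)$ has a lattice. The $\ell$-weights of the reduction of a lattice in $V$, with multiplicities, are the monomials of $\chi_q(V)$ with the indices $p$ read modulo $N$.

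Write $\bar m$ for the monomial $m$ read modulo $N$. For dominant $m$, write $\bar L(m)$ for the simple $U_\varepsilon$-module with highest $\ell$-weight $\bar m$.

We also need the triangularity of the coproduct.

**(C)** On a tensor product of two modules, the operators
$$\Delta\bigl(e_{i,r}^{(t)}\bigr)-e_{i,r}^{(t)}\otimes1\qquad\text{and}\qquad \Delta\bigl(P_i^\pm(z)\bigr)-P_i^\pm(z)\otimes P_i^\pm(z)$$
strictly raise the weight of the second factor.

Indeed, $\Delta(h_{i,r})-h_{i,r}\otimes1-1\otimes h_{i,r}$ has this property [Da, Proposition 7.1]. So does $\Delta(e_{i,0})-e_{i,0}\otimes1$. The relation $[h_{i,\pm1},e_{i,r}]=[2]_{q^{d_i}}e_{i,r\pm1}$ extends the latter to all $e_{i,r}$. Taking powers and exponentials gives (C). The operators in (C) preserve tensor products of lattices, so (C) also holds for their reductions.

### Tilting modules

Let $U_\varepsilon(\mathfrak g)$ be Lusztig's quantum group of $\mathfrak g$ at $\varepsilon$. A $U_\varepsilon(\mathfrak g)$-module is *tilting* if both it and its dual have filtrations by Weyl modules. We apply these terms to $U_\varepsilon$-modules by restriction. For the following facts see [AP, §3], [BK, §3.3] and [Sa].

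**(T1)** Tensor products and extensions of tilting modules are tilting.

**(T2)** The kernel of a surjection between modules with Weyl filtrations has a Weyl filtration. This is a general property of highest weight categories [Ri].

**(T3)** If $T$ is tilting, then $\pi_k(\operatorname{ch}T)$ is nonnegative. The coefficient of $[\lambda]$ is the number of indecomposable summands of $T$ with highest weight $\lambda$; see also [AS, Theorem 2.1].

Finally, we use the existence of global bases in the following form.

**(G)** Each $V_x$ has a lattice whose reduction has a Weyl filtration.

Indeed, Kashiwara's fundamental module $W(\varpi_i)$ has a global basis [Ka, Theorem 5.17], which spans a lattice. Over $U_q(\mathfrak g)$ it is a based module, so this lattice is filtered by Weyl lattices [Lu, §27.1]. The module $V_{(i,p)}$ is the twist of $W(\varpi_i)$ by a spectral parameter in $\pm q^{\mathbb Z}$ [Na1, §3]. Such a twist preserves $U_{\mathcal O}$ and fixes $U_q(\mathfrak g)$.

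## 3. Small monomials

The *support* of a monomial is the set of $x$ for which $Y_x$ has nonzero exponent. The maximality arguments in this section follow [FM1] and [HL].

**Lemma 1.** *We have $x\le Dx$ and $\chi_q(V_x)\in\mathbb Z[Y_x,\ Y_y^{\pm1}:x<y\le Dx]$.*

*Proof.* Let $R=\mathbb Z[Y_x,\,Y_y^{\pm1}:y>x]$. By (2), $n\in R$ implies $E_j(n)\in R$.

Suppose that $\chi_q(V_x)$ has a monomial $m\notin R$, and choose one of maximal height. By (Q1), it has a negative exponent at some node $j$. Write $\chi_q(V_x)=\sum c_nE_j(n)$ with all $c_n\ne0$. Then $m$ occurs in some $E_j(n)$, where necessarily $n\notin R$ and $\operatorname{ht}n>\operatorname{ht}m$.

Among the indices $n\notin R$ in the sum, take one of maximal height. It occurs in no other term of the sum, so it occurs in $\chi_q(V_x)$. This contradicts the choice of $m$. Hence $\chi_q(V_x)\in R$.

The map $(j,r)\mapsto(j,-r)$ reverses the order. Applying what we have just proved to $V_{(i^*,-p-dh^\vee)}$, where $x=(i,p)$, and using (Q3), we get $y\le Dx$ for every $Y_y$ occurring in $\chi_q(V_x)$. ∎

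Call a set $X\subset I\times\mathbb Z$ **small** if
$$\text{there are no }x,y\in X\text{ with }x+N\le Dy .$$
Call a monomial small if it is dominant and has small support. Each $Y_x$ is small, since $N>dh^\vee$.

Write a dominant monomial as $m=Y_{x_1}\cdots Y_{x_s}$, with the second coordinates of $x_1,\dots,x_s$ weakly increasing, and put
$$M(m)=V_{x_1}\otimes\cdots\otimes V_{x_s}.$$
This module has $L(m)$ as a composition factor. By (Q1), $m$ occurs once in $\chi_q(M(m))$, and all other monomials have smaller height.

**Lemma 2.** *Let $m$ be small, and let $n$ be a monomial of $\chi_q(M(m))$. If $\bar n$ is dominant, then $n$ is small.*

*Proof.* Let $X$ and $Z$ be the supports of $m$ and $n$. By Lemma 1, each $z\in Z$ satisfies $x\le z\le Dx$ for some $x\in X$. If $z$ and $z+tN$ both lay in $Z$ for some $t\ge1$, we would get
$$x+N\le z+N\le z+tN\le Dy\qquad\text{for some }x,y\in X .$$
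This is excluded because $X$ is small. So nothing cancels in passing from $n$ to $\bar n$, and $n$ is dominant.

Next, each $z\in Z$ satisfies $z\le y$ for some $y\in X$. Suppose not, and write $n=m\prod A_w^{-1}$. Since $z\notin X$, the variable $Y_z$ occurs in some factor $A_w$, so $z\le\hat w$. Among the factors with $z\le\hat w$, choose one with $\hat w$ maximal. Then $\hat w\notin X$. By (2) and maximality, no factor $A_{w'}^{-1}$ contains a positive power of $Y_{\hat w}$. So $Y_{\hat w}$ has negative exponent in $n$, a contradiction.

Thus each point of $Z$ lies between two points of $X$. A relation $z+N\le Dz'$ in $Z$ would therefore give a relation $x+N\le Dy$ in $X$. Hence $Z$ is small. ∎

## 4. Simple modules with small highest monomial are tilting

Put $\bar V_x=\bar L(Y_x)$.

**Lemma 3.** *Every lattice in $V_x$ reduces to $\bar V_x$. Moreover $\bar V_x^*\cong\bar V_{Dx}$, and $\bar V_x$ is tilting.*

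*Proof.* By (S2), Lemma 2 and (Q1), the only dominant $\ell$-weight of the reduction is $\bar Y_x$, and it occurs once. By (S1), the reduction is the simple module $\bar V_x$. Passing to the dual lattice gives $\bar V_x^*\cong\bar V_{Dx}$ by (Q3). Both $\bar V_x$ and $\bar V_{Dx}$ have Weyl filtrations by (G). ∎

It follows from (T1) that the reduction
$$\bar M(m)=\bar V_{x_1}\otimes\cdots\otimes\bar V_{x_s}$$
of $M(m)$ is tilting. For small $m$, Lemma 2 together with (S1) and (S2) gives the following, for any order of the tensor factors.

> **(F)** The composition factors of $\bar M(m)$ are $\bar L(m)$, once, and modules $\bar L(n)$ with $n$ small and $\operatorname{ht}n<\operatorname{ht}m$.

The next lemma is a root of unity version of the cyclicity theorem for ordered tensor products [Ch, Ka, VV]. Compare [JM] for roots of unity of odd order. For small monomials it has a direct proof.

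**Lemma 4.** *If $m$ is small, then $\bar L(m)$ is a submodule of $\bar M(m)$.*

*Proof.* Any simple submodule contains a highest vector. So it suffices to show that every highest vector $u$ of $\bar M(m)$ has $\ell$-weight $\bar m$. We use induction on $s$. The case $s=0$ is trivial.

Write $m=m'Y_x$ with $x=x_s$, so that $\bar M(m)=\bar M(m')\otimes\bar V_x$. Choose a basis $v_1,v_2,\dots$ of $\bar V_x$ consisting of weight vectors, in order of weakly decreasing height, in which the commuting $P_i^\pm(z)$ are upper triangular. Write
$$u=\sum_{a\le b}u_a\otimes v_a,\qquad u_b\ne0 .$$
Apply $e_{i,r}^{(t)}$ and $P_i^\pm(z)$ to $u$, and compare coefficients of $v_b$ using (C). This shows that $u_b$ is a highest vector of $\bar M(m')$. By induction it has $\ell$-weight $\overline{m'}$. The same comparison shows that $u$ has $\ell$-weight $\overline{m'n}$, where $n$ is a monomial of $\chi_q(V_x)$ whose reduction gives the diagonal entries at $v_b$.

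By (S1) and Lemma 2, $m'n$ is dominant. If $n\ne Y_x$, then by (Q1) and Lemma 1, $n$ contains a negative power of some $Y_y$ with $y>x$. The monomial $m'$ cannot cancel it, because $x$ has the largest second coordinate among $x_1,\dots,x_s$. Hence $n=Y_x$, and $u$ has $\ell$-weight $\bar m$. ∎

**Proposition 5.** *If $m$ is small, then $\bar L(m)$ is tilting.*

*Proof.* We use induction on the height. Assume the claim for all small monomials of height less than $H$.

Let $m$ be any small monomial of height $H$. Lemma 4 gives an exact sequence
$$0\to\bar L(m)\to\bar M(m)\to Q\to0 .$$
The middle term is tilting. So is $Q$, by (F), the induction hypothesis and (T1). By (T2), $\bar L(m)$ has a Weyl filtration. Thus $\bar L(n)$ has a Weyl filtration for *every* small $n$ of height at most $H$.

Now $\bar L(m)^*$ is a composition factor of
$$\bar M(m)^*\cong\bar V_{Dx_s}\otimes\cdots\otimes\bar V_{Dx_1}.$$
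The monomial $Y_{Dx_1}\cdots Y_{Dx_s}$ is small and has height $H$. By (F), $\bar L(m)^*\cong\bar L(n)$ for a small $n$ of height at most $H$. So $\bar L(m)^*$ also has a Weyl filtration, and $\bar L(m)$ is tilting. ∎

**Corollary 6.** *If $X$ is small, then $\phi_k(V)$ is nonnegative for every $V\in\mathcal C_X$.*

*Proof.* We may assume that $V$ is simple. Then it is a composition factor of some $M(m)$ with $m$ supported in $X$. The monomials of $\chi_q(V)$ therefore occur in $\chi_q(M(m))$.

Reduce a lattice in $V$. By (S1), (S2) and Lemma 2, every composition factor of the reduction has the form $\bar L(n)$ with $n$ small. By Proposition 5, $\operatorname{ch}V$ is a sum of characters of tilting modules. Now apply (T3). ∎

## 5. Proof of the Theorem

Suppose that $X$ satisfies $(*)$. We claim that $X\cup DX$ is small. Otherwise $x'+N\le Dy'$ for some $x'\in\{x,Dx\}$ and $y'\in\{y,Dy\}$ with $x,y\in X$. Since $x\le Dx$ and $y\le Dy$, this gives
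$$x+2dk+2dh^\vee=x+N\le D^2y=y+2dh^\vee ,$$
which contradicts $(*)$.

Let $L$ be a simple object of $\mathcal C_X$. By Corollary 6, $\phi_k(L)$ is nonnegative. By (Q3), $L\otimes L^*$ lies in $\mathcal C_{X\cup DX}$. So all its composition factors have nonnegative image, again by Corollary 6. One of them is the trivial module. Hence
$$\phi_k(L)\,\phi_k(L^*)=1+(\text{a nonnegative element})\neq0 .$$
Thus $\phi_k(L)\ne0$, so $\phi_k(L)$ is positive. For an arbitrary nonzero object, sum over its composition factors. ∎

**Example.** Let $\mathfrak g=\mathfrak{sl}_2$ and $m=Y_0Y_2\cdots Y_{2r-2}$. The support of $m$ satisfies $(*)$ exactly when $r\le k$, and it is small exactly when $r\le k+1$. The image $\phi_k(L(m))$ is $[r\varpi]$ for $r\le k$, zero for $r=k+1$, and $-[k\varpi]$ for $r=k+2$. So the bounds in both the Theorem and Corollary 6 are sharp here.

## 6. The other types, and quantum dimensions

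This section is not needed for the main theorem of [LLP].

Let $d>1$. A Q-datum in the sense of Fujita and Oh [FO, §3] has a simply-laced diagram that folds onto $I$, with $d_i$ vertices $\imath$ over each node $i$. Its height function $\xi$ has the following properties.

1. If adjacent vertices $\imath,\jmath$ lie over $i,j$ with $d_i=d_j$, then $|\xi(\imath)-\xi(\jmath)|=d_i$.
2. Let $a\in I$ be the long node that is adjacent to a short node $b$. For some $t$, the heights over $a$ are $t,t-2,\dots,t-2(d-1)$, and the height over $b$ is $t\pm1$.

Let $S$ be the set of points $(i,\xi(\imath)-2d_ir)$ with $\imath$ over $i$ and $r\ge0$. The category $\mathcal C_{k-1}$ of [LLP] is $\mathcal C_X$, where $X\subset S$ is defined by $d_ir<dk$.

The set $S$ is closed downwards. Along edges with $d_i=d_j$, this follows from property 1. Along the edge joining $a$ and $b$, it follows from property 2, since the second coordinates of $S$ at these nodes form the sets $t-2\mathbb Z_{\ge0}$ and $t\pm1-2\mathbb Z_{\ge0}$.

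The heights over each node $i$ are distinct modulo $2d_i$. This holds at $a$ by property 2, and it passes to the other long nodes by property 1. Therefore $x+2dk\notin S$ for every $x\in X$. Since $S$ is closed downwards and contains $X$, condition $(*)$ follows.

The support of a Kirillov–Reshetikhin monomial $Y_{(i,p)}Y_{(i,p+2d_i)}\cdots Y_{(i,p+2d_i(r-1))}$ also satisfies $(*)$ when $d_ir\le dk$, because its second coordinates differ by less than $2dk$. Every basis element $[\lambda]$ has positive quantum dimension, so we obtain the following.

**Corollary 7.** *In every untwisted type and at every level $k\ge1$, the following modules have positive image in the Verlinde ring and positive quantum dimension:*

- *all nonzero objects of $\mathcal C_{k-1}$;*
- *the Kirillov–Reshetikhin modules $W^{(i)}_r$ with $0\le r\le dk/d_i$.*

This proves the positivity assertions in the conjectures of [LLP], [Le] and [KNS]. It also removes the hypothesis from the quantum dimension theorem of [LLP, §4.2]. Those conjectures contain further assertions, on units and on vanishing, which are not addressed here.
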